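\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\newcommand{\deq}{\mathrel{\mathop:}=}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\var}[1]{\mathsf{#1}}
\newcommand{\IPC}{\mathrm{IPC}_{\to,\neg}}
\newcommand{\half}{\tfrac12}
\def\ra{\rightarrow}
\def\pw{\mathscr P}
\def\op{\bigstar}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title[Short proofs on rule extensions of $\IPC$]{Short proofs on rule
extensions of the implication--negation fragment of intuitionistic logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kowalski and S\l omczy\'nska proved two theorems on the quasivarieties of
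Hilbert algebras with zero, or equivalently on the rule extensions of the
implication--negation fragment of intuitionistic logic. These quasivarieties
form the lattice of downsets of a countable poset, and for each $n\geq2$
continuum many of them lie between the varieties of heights $n$ and $n+1$
without being varieties. We give short proofs of both theorems, which use
dense and regular elements in place of the representation by antichains.
The continuum comes from a single family of algebras, obtained by encoding
cycles in powers of the three-element chain. Our argument also shows that
the continuum many logics can be chosen to have the same theorems.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The variety $\var{Ho}$ of Hilbert algebras with zero is the equivalent
algebraic semantics, in the sense of Blok and Pigozzi~\cite{BP89}, of the
implication--negation fragment $\IPC$ of intuitionistic logic. To study
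finitary extensions of $\IPC$ is therefore to study the lattice
$\Lambda^q(\var{Ho})$ of subquasivarieties of $\var{Ho}$, with the order
reversed. An extension is axiomatic just when its quasivariety is a variety.

Without negation, Prucnal's substitution method~\cite{Pru72} reduces rules
to axioms. Wro\'nski~\cite{Wro86} found that negation destroys structural
completeness, and the admissible rules of $\IPC$ were later axiomatised by
Cintula and Metcalfe~\cite{CM10}. The whole of $\Lambda^q(\var{Ho})$ was
recently described by Kowalski and S\l omczy\'nska~\cite{KS}. Their two main
results rest on a representation of finite algebras by antichains of
completely meet-irreducible congruences, developed in~\cite{KSfree}. Here we
prove both results directly, assuming only classical facts about Hilbert and
Heyting algebras.

The first result, \cite[Theorem~3.8]{KS}, identifies $\Lambda^q(\var{Ho})$
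with the lattice of downsets of a countable poset. We prove it in
Section~\ref{sec:lattice}. The generators, and the embedding used in
Lemma~\ref{lem:prime}, are those of~\cite{KS}. The decomposition of a
represented algebra is replaced by Prucnal's maps $x\mapsto a\ra x$, which
preserve zero when $a$ is dense.

The second result, \cite[Theorem~4.5]{KS}, embeds the power set of
$\mathbb N_{\geq4}$ into the interval between the varieties of heights $n$
and $n+1$, for each $n\geq2$, so that no value of the embedding is a variety.
We prove it in Section~\ref{sec:continua}, which does not depend on
Section~\ref{sec:lattice}. Our embedding differs from the one in~\cite{KS}.
It has all the properties asserted there, and in addition each of its values
generates the upper variety. Both proofs follow Jankov's method~\cite{Jan68}
of obtaining a continuum from pairwise incomparable finite subdirectly
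irreducible algebras (for fragments of intuitionistic logic,
see also~\cite{Wro73}). The proof in~\cite{KS} uses three families of
algebras, checks a quasiequation in each, and compares cardinalities. Ours
uses one family, whose incomparability amounts to the familiar fact that a
cycle contains no other cycle. Closure under quotients is refuted by a
construction abstracted from an example in~\cite{KS}; see
Remark~\ref{rem:credit}.

\section{Preliminaries}\label{sec:prelim}

We write $Q(\mathcal K)$ for the quasivariety generated by a class
$\mathcal K$, and $\alg 2$ for the two-element member of $\var{Ho}$, which is
a subalgebra of every nontrivial member.

\subsection{Dense and regular elements}
By Diego~\cite{Die66}, Hilbert algebras are the $\{\ra,1\}$-subreducts of
Heyting algebras, and they form a locally finite variety. They are ordered by
$x\leq y\Leftrightarrow x\ra y=1$. The members of $\var{Ho}$ are Hilbert
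algebras with a constant $0$ for the least element, so $\var{Ho}$ is locally
finite too. Its members are the $\{\ra,0,1\}$-subreducts of Heyting algebras,
as one sees by cutting an ambient Heyting algebra down to the interval
$[0,1]$. With $\neg x\deq x\ra0$, they satisfy the intuitionistic laws
\begin{align}
 x\ra(y\ra z)&=(x\ra y)\ra(x\ra z),\label{eq:dist}\\
 \neg\neg(x\ra y)&=x\ra\neg\neg y.\label{eq:reg}
\end{align}
A homomorphism $f$ which sends only $1$ to $1$ is injective, since
$f(x)=f(y)$ gives $f(x\ra y)=f(y\ra x)=1$.

An element $a$ is \emph{regular} if $\neg\neg a=a$. It is \emph{dense} if
$\neg a=0$, or equivalently $\neg\neg a=1$. Dense elements form an upset.
Embeddings preserve and reflect order, regularity and density. We use
Glivenko's theorem in its algebraic form (see~\cite{RS63}): the regular
elements of a Heyting algebra form a Boolean algebra with the same
$\ra$, $0$ and $1$, and $\neg\neg$ is a homomorphism onto it. It follows that
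for finite $\alg A\in\var{Ho}$ the map $\neg\neg$ is a homomorphism onto a
subalgebra of $\alg A$ isomorphic to a power of $\alg 2$.

\subsection{Quasivarieties}
For a finite $\alg A\in\var{Ho}$ and $a\in A$, put
\[
 \mathcal E(\alg A,a)\deq\{\alg B\in\var{Ho}:
 f(a)=1\text{ for every homomorphism }f\colon\alg A\to\alg B\}.
\]
The next lemma is the usual diagram argument behind Jankov's formulas and
Citkin's quasi-characteristic rules~\cite{Cit77}.

\begin{lemma}\label{lem:diagram}
The class $\mathcal E(\alg A,a)$ is a quasivariety. If $A\setminus\{1\}$ has
a greatest element $\op$, then $\mathcal E(\alg A,\op)$ consists of the
members of $\var{Ho}$ into which $\alg A$ does not embed.
\end{lemma}

\begin{proof}
Take a variable $x_b$ for each $b\in A$. The assignments satisfying $x_0=0$,
$x_1=1$ and all the equations $x_b\ra x_c=x_{b\ra c}$ are the homomorphisms
from $\alg A$. So the quasiequation with these premisses and the conclusion
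$x_a=1$ defines $\mathcal E(\alg A,a)$ within $\var{Ho}$. For the second
claim, a homomorphism is non-injective if and only if it sends some $b\neq1$
to $1$, and this happens if and only if it sends $\op$ to $1$.
\end{proof}

\section{The lattice of subquasivarieties}\label{sec:lattice}

We begin with an intrinsic form of \cite[Definition~3.1]{KS}.

\begin{defn}\label{def:nsi}
A finite nontrivial $\alg A\in\var{Ho}$ is \emph{nearly subdirectly
irreducible} if the set of its dense elements other than $1$ is empty or has
a greatest element. We put $\delta_{\alg A}\deq0$ in the first case, and let
$\delta_{\alg A}$ be that greatest element in the second.
\end{defn}

In both cases $\delta_{\alg A}\neq1$, and $x\leq\delta_{\alg A}$ for every
dense $x\neq1$.

\begin{rem}
In~\cite{KS} the elements of $\alg A$ are antichains of a finite poset $P$,
including all singletons, with $1=\emptyset$ and $0=M\deq\max P$. The
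definition there asks that $P$ be nonempty and that $P\setminus M$ be empty
or have a least element. Since $\neg C=M\setminus C$, an antichain $C$ is
dense if and only if $C\subseteq P\setminus M$. Moreover, $C$ lies below
$\{c\}$ for each $c\in C$, and singletons are ordered dually to $P$. Hence
the two definitions agree.
\end{rem}

\begin{lemma}\label{lem:prime}
Let $\alg A$ be nearly subdirectly irreducible and let $\alg B\in\var{Ho}$.
Then $\alg A\in Q(\alg B)$ if and only if
$\alg B\notin\mathcal E(\alg A,\delta_{\alg A})$. Consequently, $Q(\alg A)$
is completely join-prime in $\Lambda^q(\var{Ho})$.
\end{lemma}

\begin{proof}
Write $\mathcal E$ for $\mathcal E(\alg A,\delta_{\alg A})$. The identity map
shows that $\alg A\notin\mathcal E$. So if $\alg B\in\mathcal E$, then
$\alg A\notin Q(\alg B)$ by Lemma~\ref{lem:diagram}. If
$\alg B\notin\mathcal E$, take $f\colon\alg A\to\alg B$ with
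$f(\delta_{\alg A})\neq1$. The homomorphism $x\mapsto(f(x),\neg\neg x)$ is
injective: an $x\neq1$ sent to $(1,1)$ would be dense, giving
$1=f(x)\leq f(\delta_{\alg A})$. Thus $\alg A$ embeds into the product of
$\alg B$ and a power of $\alg 2$. As $\alg B$ is nontrivial,
$\alg A\in Q(\alg B)$.

It follows that every subquasivariety omitting $\alg A$ is contained in
$\mathcal E$. Any join of such subquasivarieties is then contained in
$\mathcal E$, and so omits $\alg A$.
\end{proof}

\begin{lemma}\label{lem:generate}
Every $\mathcal Q\in\Lambda^q(\var{Ho})$ is generated by its nearly
subdirectly irreducible members.
\end{lemma}

\begin{proof}
Suppose a quasiequation fails in $\mathcal Q$. By local finiteness it fails
in a finite $\alg A\in\mathcal Q$, which we take as small as possible. It
suffices to show that $\alg A$, which is nontrivial, is nearly subdirectly
irreducible. Otherwise the set of dense elements other than $1$ has two
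distinct maximal elements $a$ and $b$. By~\eqref{eq:dist} and density, the
maps $x\mapsto a\ra x$ and $x\mapsto b\ra x$ are endomorphisms of $\alg A$.
Neither is injective, since they send $a$ and $b$, respectively, to $1$. So
their images are smaller members of $\mathcal Q$, and satisfy the
quasiequation. If $a\ra x=b\ra x=1$, then $x$ is a dense upper bound of $a$
and $b$, whence $x=1$. Therefore $\alg A$ embeds into the product of the two
images and satisfies the quasiequation, a contradiction.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.8]{KS}}]\label{thm:structure}
Let\/ $\mathbb P$ be the set of quasivarieties $Q(\alg A)$ with $\alg A$
nearly subdirectly irreducible, ordered by inclusion. Then
$\Lambda^q(\var{Ho})$ is isomorphic to the lattice of downsets of\/
$\mathbb P$.
\end{theorem}

\begin{proof}
Put $\Phi(\mathcal Q)\deq\{\mathcal R\in\mathbb P:
\mathcal R\subseteq\mathcal Q\}$. Lemma~\ref{lem:generate} gives
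$\bigvee\Phi(\mathcal Q)=\mathcal Q$, and Lemma~\ref{lem:prime} gives
$\Phi(\bigvee D)=D$ for every downset $D$ of $\mathbb P$. So $\Phi$ and
$\bigvee$ are mutually inverse order-preserving maps.
\end{proof}

\begin{cor}\label{cor:structure}
The lattice $\Lambda^q(\var{Ho})$ is completely distributive, and\/
$\mathbb P$ is the set of its completely join-prime elements. The poset\/
$\mathbb P$ is countable and its order is decidable.
\end{cor}

\begin{proof}
A lattice of downsets is completely distributive, and its completely
join-prime elements are the principal downsets. Members of $\mathbb P$ are
given by finite algebras, and by Lemma~\ref{lem:prime} one decides
$Q(\alg A)\subseteq Q(\alg B)$ by inspecting all maps from $A$ to $B$.
\end{proof}

As observed in~\cite{KS}, distributivity prevents $\var{Ho}$ from being
Q-universal.

\subsection{Logical reading}
Reversing the order, we see that the finitary extensions of $\IPC$ form the
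lattice of upsets of $\mathbb P$. An extension corresponds to the set of those
$Q(\alg A)\in\mathbb P$ for which one of its rules fails in $\alg A$.

\section{Continua of subquasivarieties}\label{sec:continua}

We first show that inserting a new coatom raises height by one and creates no
new embeddings. This reduces the construction to algebras of height two.

\subsection{Heights of algebras}
Define terms
\[
 p(y,x)\deq((x\ra y)\ra x)\ra x,\qquad d_1\deq x_1,\qquad
 d_{j+1}\deq p(d_j,x_{j+1}).
\]
As in~\cite{KS}, let $\var{Ho}_j$ be the subvariety of $\var{Ho}$ defined by
$d_{j+1}=1$; we allow $j=0$, which gives the trivial variety. Since
$p(1,x)=1$, we have $\var{Ho}_j\subseteq\var{Ho}_{j+1}$. The \emph{height} of
an algebra is the least $j$, if any, such that it belongs to $\var{Ho}_j$. By
Peirce's law, $\alg 2$ has height $1$.

For a nontrivial $\alg A\in\var{Ho}$, let $\alg A^\oplus$ be the extension of
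$\alg A$ by one new element $\op$, where
\[
 a\ra\op=1,\quad \op\ra a=a\quad(a\in A\setminus\{1\}),\qquad
 1\ra\op=\op,\qquad \op\ra\op=\op\ra1=1.
\]
This standard construction (see \cite[Section~3]{KSfree}) stays within
$\var{Ho}$: add a new top to a Heyting algebra containing $\alg A$, and let
the new top serve as $1$ and the old one as $\op$. The element $\op$ is the
greatest element below $1$, and sending it to $1$ retracts $\alg A^\oplus$
onto $\alg A$.

\begin{lemma}\label{lem:mast}
Let $\alg A,\alg B\in\var{Ho}$ be nontrivial.
\begin{enumerate}
\item $\alg A\in\var{Ho}_j$ if and only if $\alg A^\oplus\in\var{Ho}_{j+1}$.
\item If $\alg A^\oplus$ embeds into $\alg B^\oplus$, then $\alg A$ embeds
into $\alg B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $d_{j+1}=1$ holds in $\alg A$, the retraction shows that $d_{j+1}$
takes only the values $\op$ and $1$ in $\alg A^\oplus$. For $y\in\{\op,1\}$
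we have $p(y,x)=1$, because either $x=1$ or $x\ra y=1$. So $d_{j+2}=1$ holds
in $\alg A^\oplus$. Conversely, if $d_{j+1}$ takes a value $a\neq1$ in
$\alg A$, then $d_{j+2}$ takes the value
$p(a,\op)=(a\ra\op)\ra\op=\op$ in $\alg A^\oplus$.

(2) Let $f$ be such an embedding. For $a\in A\setminus\{1\}$ we have
$f(a)<f(\op)<1$, so $f(a)$ is not the coatom of $\alg B^\oplus$. Hence $f$
maps $A$ into $B$.
\end{proof}

In particular, $\alg 3\deq\alg 2^\oplus$ has height $2$. We write its elements
as $0<\half<1$. In this chain $x\ra y$ equals $1$ if $x\leq y$, and equals
$y$ otherwise.

\subsection{The algebras $\alg C_k$}
Let $k\geq3$. By a \emph{face} of the $k$-cycle we mean a subset of one of
its edges $\{i,i+1\}$, where $i\in\mathbb Z/k\mathbb Z$. For
$x\in\alg 3^k$ put $\sigma(x)\deq\{i:x_i=\half\}$, and let
\[
 C_k\deq\{x\in\alg 3^k:\sigma(x)\text{ is a face of the $k$-cycle}\}.
\]
Since $\sigma(0)=\sigma(1)=\emptyset$ and $\sigma(x\ra y)\subseteq\sigma(y)$,
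this defines a subalgebra $\alg C_k$ of $\alg 3^k$. It projects onto
$\alg 3$, so its height is $2$.

\begin{lemma}\label{lem:cycles}
If $\alg C_k$ embeds into $\alg C_\ell$, then $k=\ell$.
\end{lemma}

\begin{proof}
The dense elements of $\alg C_k$ are those with no coordinate $0$, and
$\sigma$ is a dual order isomorphism from them onto the faces. An embedding
therefore induces an injective, inclusion-preserving map from the faces of
the $k$-cycle to those of the $\ell$-cycle. Every face occurs in a chain
$\emptyset\subsetneq\{i\}\subsetneq\{i,i+1\}$, and no chain of faces is
longer. So the map takes vertices to vertices and edges to edges, preserving
incidence. Thus the $\ell$-cycle contains a $k$-cycle, and $k=\ell$.
\end{proof}

\subsection{The algebras $\alg A^\sharp$}
For any $\alg A\in\var{Ho}$, put
\[
 A^\sharp\deq\{(a,1):a\in A\}\cup\{(a,0):a\in A\text{ is regular}\}.
\]
By~\eqref{eq:reg}, $b\ra a$ is regular whenever $a$ is. Hence $A^\sharp$ is
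the universe of a subalgebra $\alg A^\sharp$ of $\alg A\times\alg 2$, and the
first projection maps $\alg A^\sharp$ onto $\alg A$.

\begin{lemma}\label{lem:sharp}
No $\alg C_k$ embeds into $\alg A^\sharp$.
\end{lemma}

\begin{proof}
The elements $x=(\half,0,0,\dots,0)$ and $y=(0,\half,0,\dots,0)$ of
$\alg C_k$ are not regular, and $x\ra\neg y=1$. In $\alg A^\sharp$, however,
non-regular elements have second coordinate $1$. So for any two of them, $u$
and $v$, the second coordinate of $u\ra\neg v$ is $0$.
\end{proof}

\begin{rem}\label{rem:credit}
The algebra $\alg S^{(n)}$ of~\cite{KS} is isomorphic to
$(\alg T^{(n)})^\sharp$, for the algebra $\alg T^{(n)}$ defined there. The
last proof adapts the argument of \cite[Proposition~4.1]{KS}, which concerns
an admissible rule of the kind studied in~\cite{Wro86,CM10}. The
simplification comes from applying $\sharp$ to arbitrary algebras, and from
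having the elements $x,y$ inside the incomparable algebras themselves.
\end{rem}

We can now prove the second theorem. Fix $n\geq2$, and let $\alg C_{n,k}$ be
the result of applying $\oplus$ to $\alg C_k$ exactly $n-1$ times. It is
finite, contains $\alg C_k$, and has a greatest element below $1$. By
Lemmas~\ref{lem:mast} and~\ref{lem:cycles}, it has height $n+1$ and embeds
into $\alg C_{n,\ell}$ only when $k=\ell$. For
$\Gamma\subseteq\mathbb N_{\geq4}$ define
\[
 \mathcal K^{(n)}_\Gamma\deq\{\alg A\in\var{Ho}_{n+1}:
 \text{no }\alg C_{n,k}\text{ with }k\in\mathbb N_{\geq3}\setminus\Gamma
 \text{ embeds into }\alg A\}.
\]

\begin{theorem}[cf.\ {\cite[Theorem~4.5]{KS}}]\label{thm:main}
Let $n\geq2$. The map $\Gamma\mapsto\mathcal K^{(n)}_\Gamma$ is an order
embedding of $\pw(\mathbb N_{\geq4})$ into $\Lambda^q(\var{Ho})$. Each
$\mathcal K^{(n)}_\Gamma$ satisfies
\[
 \var{Ho}_n\subsetneq\mathcal K^{(n)}_\Gamma\subsetneq\var{Ho}_{n+1},
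\]
is not a variety, and generates the variety $\var{Ho}_{n+1}$. Hence the
number of quasivarieties strictly between $\var{Ho}_n$ and $\var{Ho}_{n+1}$
that are not varieties is exactly $2^{\aleph_0}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:diagram}, $\mathcal K^{(n)}_\Gamma$ is an intersection of
quasivarieties, hence a quasivariety. It contains $\var{Ho}_n$, because no
$\alg C_{n,k}$ belongs to $\var{Ho}_n$. Since the $\alg C_{n,k}$ lie in
$\var{Ho}_{n+1}$ and none embeds into another, for all $k\geq3$ we have
\[
 \alg C_{n,k}\in\mathcal K^{(n)}_\Gamma\quad\Longleftrightarrow\quad
 k\in\Gamma.
\]
So the map, which clearly preserves inclusion, also reflects it. Taking $k=3$
shows that $\mathcal K^{(n)}_\Gamma\neq\var{Ho}_{n+1}$.

For every $\alg A\in\var{Ho}_{n+1}$, the algebra
$\alg A^\sharp\leq\alg A\times\alg 2$ lies in $\var{Ho}_{n+1}$, and so in
$\mathcal K^{(n)}_\Gamma$ by Lemma~\ref{lem:sharp}. As $\alg A$ is a quotient
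of $\alg A^\sharp$, the class $\mathcal K^{(n)}_\Gamma$ generates the variety
$\var{Ho}_{n+1}$. Being a proper subclass of that variety, it is not itself a
variety; in particular it differs from $\var{Ho}_n$. Finally, there are only
countably many quasiequations, and so at most $2^{\aleph_0}$ quasivarieties.
\end{proof}

\begin{cor}\label{cor:same}
Every variety $\mathcal V$ with
$\var{Ho}_3\subseteq\mathcal V\subseteq\var{Ho}$ is generated, as a variety,
by each of continuum many proper subquasivarieties.
\end{cor}

\begin{proof}
Repeat the last proof with $n=2$ and with $\mathcal V$ in place of
$\var{Ho}_3$, both in the argument and in the definition of
$\mathcal K^{(2)}_\Gamma$.
\end{proof}

\subsection{Logical reading}
Let $L_j$ be $\IPC$ with the additional axiom $d_{j+1}$, and let $\rho_{n,k}$
be the rule expressing the quasiequation of Lemma~\ref{lem:diagram} for
$\alg C_{n,k}$ and its coatom. The logic of $\mathcal K^{(n)}_\Gamma$ is
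obtained from $L_{n+1}$ by adding the rules $\rho_{n,k}$ with
$k\in\mathbb N_{\geq3}\setminus\Gamma$. These rules are independent over
$L_{n+1}$, since $\alg C_{n,k}$ refutes $\rho_{n,\ell}$ only for $\ell=k$. By
Theorem~\ref{thm:main}, the continuum many resulting logics lie strictly
between $L_{n+1}$ and $L_n$, are not axiomatic, and all have the same
theorems as $L_{n+1}$. By Corollary~\ref{cor:same}, continuum many finitary
extensions of $\IPC$ itself add no theorem to it.

\end{document}
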